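\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathbb R}
\newcommand{\hhh}{\mathcal H}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title[A first-order proof of renormalization in Carnot groups]{A first-order proof of renormalization for contact velocities in Carnot groups}
\author{Claude}
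\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Somma, Verzellesi and Vittone: on a Carnot group, contact vector fields with horizontal Sobolev regularity have the renormalization property. Well-posedness of the associated transport and flow equations follows. A single integration along a horizontal curve replaces the higher-order Taylor expansions of the original argument, and bounds the commutator directly for every step and every integrability exponent.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the \emph{transport equation}
\begin{equation}\label{eq_transport}
\begin{cases}
\partial_\tau u-\langle\bb,\nabla u\rangle+cu=0&\qquad\text{in $(0,\bar\tau)\times\G$}\\
u(0,\cdot)=u_0&\qquad\text{in $\G$}
\end{cases}
\end{equation}
on a \emph{Carnot group} $\G$, together with the \emph{flow equation}
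\begin{equation}\label{eq_flow}
\begin{cases}
\dot\Phi(\tau,p)=\bb(\tau,\Phi(\tau,p))&\qquad\text{in $(0,\bar\tau)\times\G$}\\
\Phi(0,p)=p&\qquad\text{in $\G$.}
\end{cases}
\end{equation}
Somma, Verzellesi and Vittone \cite{SVV} recently proved that both problems are well posed, under the customary bounds on growth and divergence, when
\begin{itemize}
\item[(i)] $\bb$ has Sobolev regularity in the \emph{horizontal} directions;
\item[(ii)] $\bb$ is \emph{contact}, i.e., its Lie bracket with any horizontal vector field is horizontal.
\end{itemize}
Our purpose is to prove their results, under the same hypotheses, by a simpler argument.

\medskip
The Euclidean theory is due to DiPerna and Lions \cite{DL} for Sobolev velocities and to Ambrosio \cite{A} for $BV$ velocities. It was localized in \cite{ACF}, and a Lagrangian approach was developed in \cite{CDL}. Ambrosio and Trevisan \cite{AT} extended it to metric measure spaces, but their framework does not cover contact velocities (see \cite[Section 6]{ASVV}). These were first treated by Ambrosio, Somma, Verzellesi and Vittone \cite{ASVV} in Heisenberg groups, and then in \cite{SVV} in all Carnot groups.

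\medskip
Following \cite{DL}, the papers \cite{ASVV,SVV} mollify \eqref{eq_transport} by group convolution and show that the resulting error, the \emph{commutator} $\mathscr C_\eps$, tends to $0$ in $L^1_\loc$. The difficulty is one of scaling. If $\g=V_1\oplus\dots\oplus V_s$ is the stratified Lie algebra of $\G$, a derivative of the mollifier along $V_i$ costs a factor $\eps^{-i}$, whereas one horizontal derivative of $\bb$ gains only a factor $\eps$. In \cite{SVV}, the $V_i$-component $b^i$ of $\bb$ is therefore expanded to order $i$, by means of a Taylor formula in horizontal Sobolev spaces. The singular terms are cancelled using a coordinate formula for the change between the left and right-invariant frames and a hierarchy of iterated contact identities. The limit of the remaining terms is then computed.

\medskip
Two observations make these steps unnecessary. The first is that $\bb$ should not be split into components. Regarded as a map from $\G$ to $\g$, it enters the commutator only through its divergence and through the difference quotient
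\begin{equation}\label{eq_quotient}
D^w_\eps\bb(p)\coloneqq\delta_{1/\eps}\Bigl(\Ad_{\delta_\eps w}\bb(p\cdot\delta_\eps w)-\bb(p)\Bigr),
\end{equation}
where $\delta_\eps$ are the dilations and $\Ad$ is the adjoint representation. The contact condition says that the derivative of $z\mapsto\Ad_z\bb(p\cdot z)$ along $X\in V_1$ equals $\Ad_z(Xb^1)(p\cdot z)$. Hence the fundamental theorem of calculus bounds \eqref{eq_quotient}, uniformly in $\eps$, by an average of the horizontal gradient of $b^1$. The second observation is that no limit has to be identified. Since $\mathscr C_\eps$ vanishes when $u$ is constant, it can be written in terms of increments of $u$, and these supply the required smallness.

\medskip
The ingredients have precedents. The mollification scheme is that of \cite{DL,ASVV,SVV}. The adjoint representation, expanded in coordinates, is the source of the change of frame in \cite[Section 3]{SVV}. Integration along horizontal curves is the usual way to estimate increments of scalar functions (see \cite[Chapter 1]{FS} and \cite[Section 5]{SVV}). The smoothing of weak contact fields by left convolution can be found in \cite{L}, and commutators are written through increments in, for instance, \cite{CET}. Our contribution is to combine these devices into the first-order representation \eqref{eq_representation} of $D^w_\eps\bb$ and the commutator bound \eqref{eq_commutator_bound}.

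\medskip
Section \ref{sec_preliminaries} fixes the notation, and Section \ref{sec_contact} writes the contact condition without coordinates. In Section \ref{sec_quotients} we represent the difference quotients \eqref{eq_quotient}. In Section \ref{sec_well_posedness} we prove the renormalization property (Theorem \ref{thm_renormalization}) and deduce the well-posedness of \eqref{eq_transport} and \eqref{eq_flow} (Theorems \ref{thm_transport} and \ref{thm_flow}). These are \cite[Theorems 6.3, 6.6 and 6.7]{SVV}. The proofs of renormalization and of uniqueness for \eqref{eq_transport} are self-contained. For existence, and for the passage to flows, we quote Euclidean results from \cite{DL,ACF} which involve no derivative of $\bb$ other than its divergence.

\section{Preliminaries}\label{sec_preliminaries}
\subsection{Main notation}
Throughout, $\theta,\theta'\in[1,\infty]$ are conjugate exponents and $\bar\tau\in(0,\infty]$. The letter $C$ denotes constants depending only on $\G$, its metric, and the mollifier fixed below. The standard facts recalled in this section can be found in \cite{BLU,FS}.

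\subsection{Carnot groups}
Let $\G$ be a connected, simply connected Lie group of dimension $n$ with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$ for $i=1,\dots,s$ and $V_{s+1}=\{0\}$. Choose a basis $\{X^i_\alpha\}_\alpha$ of each $V_i$, and let $\langle\cdot,\cdot\rangle$ be the scalar product on $\g$, with norm $|\cdot|$, for which all the $X^i_\alpha$ are orthonormal. The exponential coordinates $(x^i_\alpha)$ identify $\G$ with $\rr^n$ and the identity with $0$. The Lebesgue measure $\Leb$ is invariant under inversion and under left and right translations. The \emph{dilation} $\delta_\lambda$ is the automorphism of $\g$ which multiplies $V_i$ by $\lambda^i$. The same symbol denotes the induced automorphism of $\G$, whose Jacobian is $\lambda^Q$ with $Q=\sum_i i\dim V_i$.

We identify every tangent space with $\g$ by left translation. Thus a vector field is a map $\bb:\G\to\g$, with components $b^i=\sum_\alpha b^i_\alpha X^i_\alpha$ in $V_i$, and
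\[
Zf(p)=\frac{d}{dt}\Big|_{t=0}f(p\cdot\exp(tZ))=\langle Z,\nabla f(p)\rangle\qquad\text{for $Z\in\g$.}
\]
In exponential coordinates, $\langle\bb,\nabla f\rangle=df(\bb)$ is the usual directional derivative, and the distribution $\divv\bb=\sum_{i,\alpha}X^i_\alpha b^i_\alpha$ is the Euclidean divergence.

The \emph{adjoint representation} is defined by $w\cdot\exp(Z)\cdot w^{-1}=\exp(\Ad_wZ)$. Writing $\ad_XZ=[X,Z]$ for $X,Z\in\g$, one has
\begin{equation}\label{eq_Ad}
\frac{d}{dt}\Big|_{t=0}\Ad_{w\cdot\exp(tX)}=\Ad_w\circ\ad_X,\qquad \Ad_{\delta_\lambda w}\circ\,\delta_\lambda=\delta_\lambda\circ\Ad_w.
\end{equation}

A Lipschitz curve $\gamma:[0,1]\to\G$ is \emph{horizontal} if $\dot\gamma(t)\in V_1$ for a.e.~$t$. The \emph{Carnot-Carath\'eodory distance} $d(p,q)$ is the infimum of the lengths of the horizontal curves from $p$ to $q$. It is finite and left-invariant, and it induces the Euclidean topology. The balls $B_r=\{p:d(p,0)<r\}$ are relatively compact and satisfy $B_r^{-1}=B_r$, $\delta_\lambda B_r=B_{\lambda r}$ and $B_r\cdot B_{r'}\subseteq B_{r+r'}$.

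We use the continuity of translations in the following form, which includes $\theta=\infty$.
\begin{lemma}\label{lem_translations}
Let $u\in L^\infty(0,\bar\tau;L^\theta(\G))$, $0\le g\in L^1(0,\bar\tau;L^{\theta'}_\loc(\G))$ and $R>0$. Then
\[
\omega_R(\eps;g)\coloneqq\sup_{z\in B_\eps}\int_0^{\bar\tau}\!\!\int_{B_R}|u(\tau,q\cdot z)-u(\tau,q)|\,g(\tau,q)\,dq\,d\tau\xrightarrow[\eps\searrow0]{}0.
\]
\end{lemma}
\begin{proof}
The inner integral is at most $2\|u(\tau,\cdot)\|_{L^\theta(\G)}\|g(\tau,\cdot)\|_{L^{\theta'}(B_R)}$, so it suffices to show that it tends to $0$ as $z\to0$, for a.e.~fixed $\tau$. If $\theta<\infty$, this follows from H\"older's inequality and the continuity of translations in $L^\theta$. If $\theta=\infty$, the increment of $u$ is bounded and tends to $0$ in $L^1(B_R)$, hence in measure, and dominated convergence applies.
\end{proof}

\subsection{Group convolution}
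Fix $0\le\rho\in C^\infty_c(B_1)$ with $\int_\G\rho\,dp=1$, and set $\rho_\eps=\eps^{-Q}\rho\circ\delta_{1/\eps}$. For $f\in L^1_\loc(\G)$, the functions
\[
f_\eps(p)\coloneqq\int_\G f(q)\rho_\eps(q^{-1}\cdot p)\,dq=\int_\G f(p\cdot z^{-1})\rho_\eps(z)\,dz,\qquad
(\rho_\eps*f)(p)\coloneqq\int_\G\rho_\eps(z)f(z^{-1}\cdot p)\,dz
\]
are smooth and converge to $f$ in $L^1_\loc(\G)$. The second is an average of left translates of $f$, so that $Z(\rho_\eps*f)=\rho_\eps*Zf$ whenever $Z\in\g$ and $Zf\in L^1_\loc(\G)$.

\subsection{Horizontal Sobolev spaces}
A function $f$ belongs to $W^{1,\theta}_{\hhh,\loc}(\G)$ if $f$ and its distributional derivatives $Xf$, $X\in V_1$, belong to $L^\theta_\loc(\G)$. For $\g$-valued maps, derivatives and convolutions are taken componentwise. We write $|\nabla_\hhh f|^2=\sum_\alpha|X^1_\alpha f|^2$.

\section{Contact vector fields}\label{sec_contact}
Let $\bb\in W^{1,1}_{\hhh,\loc}(\G;\g)$ and $X\in V_1$. By the Leibniz rule, the Lie bracket of the vector fields $X$ and $\bb$ is $X\bb+\ad_X\bb$. One says that $\bb$ is \emph{contact} if this bracket takes values in $V_1$ almost everywhere, for each $X\in V_1$. Since $\ad_X\bb$ has no component in $V_1$, this amounts to
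\begin{equation}\label{eq_contact}
X\bb+\ad_X\bb=Xb^1\qquad\text{for every $X\in V_1$.}
\end{equation}
A time-dependent field is contact if it is so at almost every time. The next lemma (cf.~\cite[Proposition 4.1]{SVV}) shows that $\divv\bb$ is a function, as the weak formulation of \eqref{eq_transport} requires.
\begin{lemma}\label{lem_divergence}
If $\bb\in W^{1,1}_{\hhh,\loc}(\G;\g)$ is contact, then $\divv\bb\in L^1_\loc(\G)$ and $|\divv\bb|\le C|\nabla_\hhh b^1|$ a.e.
\end{lemma}
\begin{proof}
For $i\ge2$, the $V_i$-component of \eqref{eq_contact} reads $Xb^i=-\ad_Xb^{i-1}$. Hence, in the sense of distributions,
\[
Y_1\cdots Y_i\,b^i=(-1)^{i-1}\ad_{Y_i}\cdots\ad_{Y_2}(Y_1b^1)\qquad\text{for $Y_1,\dots,Y_i\in V_1$.}
\]
By the stratification, each $X^i_\alpha$ is a linear combination of such products $Y_1\cdots Y_i$.
\end{proof}

\section{Difference quotients of contact vector fields}\label{sec_quotients}
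Although \eqref{eq_quotient} contains the powers $\eps^{-1},\dots,\eps^{-s}$, for contact fields it behaves like a first-order difference quotient.
\begin{proposition}\label{prop_representation}
Let $\bb\in W^{1,1}_{\hhh,\loc}(\G;\g)$ be contact and let $\eps>0$. Let $\gamma:[0,1]\to\G$ be a horizontal curve from $0$ to $w$, with velocity $X_t\coloneqq\dot\gamma(t)\in V_1$. Then
\begin{equation}\label{eq_representation}
D^w_\eps\bb(p)=\int_0^1\Ad_{\gamma(t)}\,(X_tb^1)\bigl(p\cdot\delta_\eps\gamma(t)\bigr)\,dt\qquad\text{for a.e.~$p\in\G$.}
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $\bb$ is smooth. The curve $\sigma=\delta_\eps\gamma$ has velocity $\eps X_t$. Thus, for a.e.~$t$,
\[
\frac{d}{dt}\Bigl(\Ad_{\sigma}\bb(p\cdot\sigma)\Bigr)
\overset{\eqref{eq_Ad}}{=}\eps\Ad_\sigma\bigl(X_t\bb+\ad_{X_t}\bb\bigr)(p\cdot\sigma)
\overset{\eqref{eq_contact}}{=}\eps\Ad_\sigma(X_tb^1)(p\cdot\sigma)
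\overset{\eqref{eq_Ad}}{=}\delta_\eps\Ad_\gamma(X_tb^1)(p\cdot\sigma).
\]
In the last step we used that $X_tb^1$ takes values in $V_1$, where $\delta_\eps$ is multiplication by $\eps$. Integrating over $[0,1]$ and applying $\delta_{1/\eps}$, we obtain \eqref{eq_representation}.

In general, \eqref{eq_contact} is a linear system with constant coefficients in left-invariant derivatives, so the smooth fields $\rho_\eta*\bb$ satisfy it as well. As $\eta\searrow0$, they converge to $\bb$ in $L^1_\loc$ together with their horizontal derivatives. Since right translations preserve $\Leb$, both sides of \eqref{eq_representation} pass to the limit in $L^1_\loc$.
\end{proof}

\begin{example}
Let $s=2$, and let $W$ be the $V_1$-component of $\log w$. Then $\Ad_{\delta_\eps w}=\mathrm{id}+\eps\ad_W$, and $\ad_Wb^1=-Wb^2$ by \eqref{eq_contact}. With $q=p\cdot\delta_\eps w$, we find
\[
D^w_\eps\bb(p)=\frac{b^1(q)-b^1(p)}{\eps}+\frac{b^2(q)-b^2(p)-\eps Wb^2(q)}{\eps^2}.
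\]
Thus \eqref{eq_representation} handles at once quotients of first and second order, like those studied separately in \cite{ASVV}.
\end{example}

\section{Well-posedness of the transport and flow equations}\label{sec_well_posedness}
\subsection{Distributional and renormalized solutions}
Let $u_0\in L^\theta(\G)$, and let $|\bb|$, $\divv\bb$ and $c$ belong to $L^1(0,\bar\tau;L^{\theta'}_\loc(\G))$. For $u\in L^\infty(0,\bar\tau;L^\theta(\G))$ and $\beta\in C^1(\rr)$, consider the requirement that
\begin{equation}\label{eq_weak}
\int_0^{\bar\tau}\!\!\int_\G\Bigl\{\beta(u)\bigl[-\partial_\tau\varphi+\langle\bb,\nabla\varphi\rangle+\varphi\divv\bb\bigr]+cu\beta'(u)\varphi\Bigr\}\,dp\,d\tau=\int_\G\beta(u_0)\varphi(0,\cdot)\,dp
\end{equation}
for all $\varphi\in C^\infty_c([0,\bar\tau)\times\G)$. We call $u$ a \emph{distributional solution} to \eqref{eq_transport} if this holds for $\beta(r)=r$. We call it a \emph{renormalized solution} if this holds for every $\beta\in C^1(\rr)$ with bounded derivative (for every $\beta\in C^1(\rr)$ when $\theta=\infty$).

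\begin{theorem}\label{thm_renormalization}
Fix $\theta\in[1,\infty]$. Suppose that $\bb\in L^1(0,\bar\tau;W^{1,\theta'}_{\hhh,\loc}(\G;\g))$ is contact, $c\in L^1(0,\bar\tau;L^{\theta'}_\loc(\G))$ and $u_0\in L^\theta(\G)$. Then all distributional solutions $u\in L^\infty(0,\bar\tau;L^\theta(\G))$ to \eqref{eq_transport} are renormalized.
\end{theorem}

Here $\divv\bb$ has the required integrability by Lemma \ref{lem_divergence}. In the proofs of this section we assume $\bar\tau<\infty$. The case $\bar\tau=\infty$ reduces to this one by the substitution $\tau=\tan t$: it multiplies $\bb$ and $c$ by $1+\tan^2t$, preserves all the hypotheses, and reparametrizes solutions and flows.

\subsection{Regularization}
We work under the hypotheses of Theorem \ref{thm_renormalization}, and often omit the variable $\tau$. Let $u$ be a distributional solution, and set $K(p,q)=\rho_\eps(q^{-1}\cdot p)$. For fixed $p$, the test functions $(\tau,q)\mapsto\psi(\tau)K(p,q)$ give
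\[
u_\eps(\tau,p)=(u_0)_\eps(p)-\int_0^\tau\!\!\int_\G u\,\bigl[\langle\bb,\nabla_qK(p,\cdot)\rangle+(c+\divv\bb)K(p,\cdot)\bigr]\,dq\,dt\qquad\text{for a.e.~$\tau$.}
\]
As a function of $(t,p)$, the inner integral belongs to $L^1(0,\bar\tau;C^1_\loc(\G))$. So, after a modification on a negligible set of times, $u_\eps$ is continuous, of class $C^1$ in $p$, and absolutely continuous in $\tau$. Moreover, $u_\eps(0,\cdot)=(u_0)_\eps$ and
\begin{equation}\label{eq_mollified}
\partial_\tau u_\eps-\langle\bb,\nabla u_\eps\rangle+(cu)_\eps=\mathscr C_\eps\qquad\text{a.e.~in $(0,\bar\tau)\times\G$,}
\end{equation}
where the \emph{commutator} is
\begin{equation}\label{eq_commutator}
\mathscr C_\eps(p)\coloneqq-\int_\G u(q)\Bigl[\langle\bb(p),\nabla_pK\rangle+\langle\bb(q),\nabla_qK\rangle+K\divv\bb(q)\Bigr]\,dq.
\end{equation}

\begin{lemma}\label{lem_commutator}
For every $R>0$ and $\eps\in(0,1]$,
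\begin{equation}\label{eq_commutator_bound}
\|\mathscr C_\eps\|_{L^1((0,\bar\tau)\times B_R)}\le C\,\omega_{R+1}\bigl(\eps;|\nabla_\hhh b^1|\bigr).
\end{equation}
In particular, $\mathscr C_\eps\to0$ in $L^1((0,\bar\tau)\times B_R)$ as $\eps\searrow0$.
\end{lemma}
\begin{proof}
The square bracket in \eqref{eq_commutator} has zero integral in $q$. For its first term this holds because $\int_\G K\,dq=1$ for every $p$, and for the sum of the other two it is the definition of $\divv\bb$. We may therefore replace $u(q)$ by $u(q)-u(p)$.

Write $q=p\cdot z$ with $z=\delta_\eps w$, so that $K=\rho_\eps(z^{-1})$. For $Z\in\g$ we have $\exp(-tZ)\cdot z^{-1}=z^{-1}\cdot\exp(-t\Ad_zZ)$, whence
\[
\langle Z,\nabla_qK\rangle=-\langle\Ad_zZ,\nabla_pK\rangle,\qquad\text{while}\qquad
\langle Z,\nabla_pK\rangle=\eps^{-Q}\bigl\langle\delta_{1/\eps}Z,(\nabla\rho)(w^{-1})\bigr\rangle.
\]
Since $dq=\eps^Q\,dw$, recalling \eqref{eq_quotient} we obtain
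\begin{equation}\label{eq_increments}
\mathscr C_\eps(p)=\int_{B_1}\bigl[u(p\cdot\delta_\eps w)-u(p)\bigr]\Bigl[\bigl\langle D^w_\eps\bb(p),(\nabla\rho)(w^{-1})\bigr\rangle-\rho(w^{-1})\divv\bb(p\cdot\delta_\eps w)\Bigr]\,dw.
\end{equation}

Set $g=|\nabla_\hhh b^1|$. Fix $w\in B_1$, and join $0$ to $w$ by a horizontal curve $\gamma$ of constant speed less than $1$. This curve lies in $B_1$, where $\Ad$ is bounded. By Proposition \ref{prop_representation} and Lemma \ref{lem_divergence}, for a.e.~$(\tau,p)$ the modulus of the second bracket in \eqref{eq_increments} is at most
\[
C\int_0^1g(p\cdot\delta_\eps\gamma(t))\,dt+C\,g(p\cdot\delta_\eps\gamma(1)).
\]
If $v$ is any point of $\gamma$, then $v^{-1}$ and $v^{-1}\cdot w$ belong to $B_1$. The change of variables $q=p\cdot\delta_\eps v$ and the triangle inequality give
\begin{multline*}
\int_0^{\bar\tau}\!\!\int_{B_R}|u(p\cdot\delta_\eps w)-u(p)|\,g(p\cdot\delta_\eps v)\,dp\,d\tau\\
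\le\int_0^{\bar\tau}\!\!\int_{B_{R+1}}\bigl|u\bigl(q\cdot\delta_\eps(v^{-1}\cdot w)\bigr)-u\bigl(q\cdot\delta_\eps(v^{-1})\bigr)\bigr|\,g(q)\,dq\,d\tau\le2\,\omega_{R+1}(\eps;g).
\end{multline*}
Thus, for each $w\in B_1$, the integrand in \eqref{eq_increments} has norm at most $C\omega_{R+1}(\eps;g)$ in $L^1((0,\bar\tau)\times B_R)$. Integration in $w$ yields \eqref{eq_commutator_bound}, and Lemma \ref{lem_translations} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_renormalization}]
We may take $\beta'$ bounded even if $\theta=\infty$, since in that case only the values of $\beta$ on a bounded interval matter. Multiply \eqref{eq_mollified} by $\beta'(u_\eps)\varphi$, use the chain rule, and integrate by parts. Setting $F=-\partial_\tau\varphi+\langle\bb,\nabla\varphi\rangle+\varphi\divv\bb$, we get
\[
\int_0^{\bar\tau}\!\!\int_\G\Bigl\{\beta(u_\eps)F+\bigl[(cu)_\eps-\mathscr C_\eps\bigr]\beta'(u_\eps)\varphi\Bigr\}\,dp\,d\tau=\int_\G\beta((u_0)_\eps)\varphi(0,\cdot)\,dp.
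\]
Let $\varphi$ be supported in $[0,\bar\tau)\times B_R$, and let $\eps\searrow0$. Replacing $\beta(u_\eps)F$ by $\beta(u)F$ changes the integral by at most $\|\beta'\|_\infty\,\omega_R(\eps;|F|)$, which tends to $0$. By Lemma \ref{lem_commutator}, $(cu)_\eps-\mathscr C_\eps\to cu$ in $L^1((0,\bar\tau)\times B_R)$, and on the same set $\beta'(u_\eps)\to\beta'(u)$ boundedly and in measure. Finally, $\beta((u_0)_\eps)\to\beta(u_0)$ in $L^1(B_R)$. This proves \eqref{eq_weak}.
\end{proof}

\subsection{Well-posedness results}
The remaining arguments are adaptations of classical ones (cf.~\cite{DL,A,CDL,ACF}). We give them in full because the growth condition
\begin{equation}\label{eq_growth}
\frac{|\bb|}{1+d(\cdot,0)}\in L^1(0,\bar\tau;L^1(\G))+L^1(0,\bar\tau;L^\infty(\G))
\end{equation}
differs from the Euclidean one. Let $m=2\cdot s!$, and define
\[
P=\sum_{i,\alpha}(x^i_\alpha)^{m/i},\qquad h=\log(1+P).
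\]
The polynomial $P$ is positive away from $0$ and homogeneous of degree $m$ under dilations, so it is comparable to $d(\cdot,0)^m$. Likewise, $|X^i_\alpha P|\le Cd(\cdot,0)^{m-i}$. Hence $h$ is smooth, has compact sublevel sets, and satisfies $|\nabla h|\le C/(1+d(\cdot,0))$. Therefore \eqref{eq_growth} provides nonnegative functions $a\in L^1(0,\bar\tau)$ and $f\in L^1((0,\bar\tau)\times\G)$ with
\begin{equation}\label{eq_h}
|\langle\bb(\tau,p),\nabla h(p)\rangle|\le a(\tau)+f(\tau,p).
\end{equation}

\begin{theorem}\label{thm_transport}
Besides the hypotheses of Theorem \ref{thm_renormalization}, suppose that $c,\divv\bb\in L^1(0,\bar\tau;L^\infty(\G))$ and that \eqref{eq_growth} holds. Then \eqref{eq_transport} has exactly one distributional solution in $L^\infty(0,\bar\tau;L^\theta(\G))$.
\end{theorem}
\begin{proof}
By \cite[Proposition II.1]{DL}, the transport equation in $\rr^n$ has a distributional solution in $L^\infty(0,\bar\tau;L^\theta)$ whenever $u_0\in L^\theta$, $\bb\in L^1(0,\bar\tau;L^{\theta'}_\loc)$ and $c,\divv\bb\in L^1(0,\bar\tau;L^\infty)$. Applied in exponential coordinates, this gives existence.

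For uniqueness, by linearity we may assume $u_0=0$. Take $\beta(r)=r^2/(1+r^2)$, which is bounded and satisfies $|r\beta'(r)|\le2\beta(r)$. Set $\kappa(\tau)=\|\divv\bb(\tau,\cdot)\|_\infty+2\|c(\tau,\cdot)\|_\infty$. By Theorem \ref{thm_renormalization},
\begin{equation}\label{eq_subsolution}
\int_0^{\bar\tau}\!\!\int_\G\beta(u)\bigl[-\partial_\tau\varphi+\langle\bb,\nabla\varphi\rangle-\kappa\varphi\bigr]\,dp\,d\tau\le0
\end{equation}
for all test functions $\varphi\ge0$. Fix $T<\bar\tau$ and a nonincreasing $\chi\in C^\infty(\rr)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Choose
\[
\varphi=(T-\tau)_+\,e^{-\Lambda(\tau)}\chi(H_R),\qquad\text{where}\quad\Lambda(\tau)=\int_0^\tau\kappa\,dt,\quad H_R(\tau,p)=h(p)+\int_0^\tau a\,dt-R.
\]
This function has compact support. It is admissible in \eqref{eq_subsolution}, as one sees by approximating $(T-\tau)_+e^{-\Lambda(\tau)}$ and $\int_0^\tau a\,dt$ by smooth functions in $W^{1,1}(0,\bar\tau)$. For $\tau<T$, the bracket in \eqref{eq_subsolution} equals
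\[
e^{-\Lambda}\Bigl[\chi(H_R)+(T-\tau)\chi'(H_R)\bigl(\langle\bb,\nabla h\rangle-a\bigr)\Bigr]\overset{\eqref{eq_h}}{\ge}e^{-\Lambda}\chi(H_R)-T|\chi'(H_R)|f.
\]
Consequently,
\[
\int_0^T\!\!\int_\G\beta(u)e^{-\Lambda}\chi(H_R)\,dp\,d\tau\le T\int_0^T\!\!\int_\G|\chi'(H_R)|f\,dp\,d\tau.
\]
As $R\to\infty$, $\chi(H_R)$ increases to $1$, and the right-hand side tends to $0$ by dominated convergence. Hence $\beta(u)=0$ a.e.~in $(0,T)\times\G$. Since $T$ is arbitrary, $u=0$.
\end{proof}

Let $E\subseteq\G$ be a Borel set. A Borel map $\Phi:[0,\bar\tau)\times E\to\G$ is a \emph{regular flow on $E$} if
\begin{itemize}
\item[(a)] for a.e.~$p\in E$, the curve $\Phi(\cdot,p)$ is absolutely continuous and solves \eqref{eq_flow} for a.e.~$\tau$;
\item[(b)] for some $M<\infty$ and all $\tau\in[0,\bar\tau)$, one has $\Phi(\tau,\cdot)_\#(\Leb|_E)\le M\Leb$.
\end{itemize}
A \emph{regular Lagrangian flow} is a regular flow on $\G$.

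\begin{theorem}\label{thm_flow}
Suppose that $\bb\in L^1(0,\bar\tau;W^{1,1}_{\hhh,\loc}(\G;\g))$ is contact, that $\divv\bb\in L^1(0,\bar\tau;L^\infty(\G))$, and that \eqref{eq_growth} holds. Then $\bb$ admits a regular Lagrangian flow $\Phi$, and the curve $\Phi(\cdot,p)$ is uniquely determined for a.e.~$p\in\G$.
\end{theorem}
\begin{proof}
We use the following results of Ambrosio, Colombo and Figalli. Let $\bb\in L^1(0,\bar\tau;L^1_\loc)$ be a Borel vector field on $\rr^n$ with $L\coloneqq\int_0^{\bar\tau}\|\divv\bb\|_\infty\,d\tau<\infty$. Assume that, on each closed subinterval of $[0,\bar\tau]$, the bounded, nonnegative, compactly supported, weakly$^*$ continuous solutions to $\partial_\tau u+\divv(u\bb)=0$ are determined by their initial value. Then:
\begin{itemize}
\item[(U)] \cite[Lemma 4.2]{ACF} Two regular flows, on $E$ and on $E'$, have the same trajectory for a.e.~$p\in E\cap E'$.
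\item[(E)] \cite[Theorem 5.2]{ACF} For each bounded open set $A$ there are Borel maps $T_A:A\to(0,\bar\tau]$ and $\Phi_A$ with the following properties. For a.e.~$p\in A$, the curve $\Phi_A(\cdot,p)$ is an absolutely continuous solution to \eqref{eq_flow} on $[0,T_A(p)]$, and it ends on $\partial A$ if $T_A(p)<\bar\tau$. Moreover, $\Phi_A(\tau,\cdot)_\#(\Leb|_{\{T_A>\tau\}})\le e^L\Leb$ for every $\tau$.
\end{itemize}
The equation $\partial_\tau u+\divv(u\bb)=0$ is \eqref{eq_transport} with velocity $-\bb$ and $c=\divv\bb$. So the assumption holds by Theorem \ref{thm_transport} with $\theta=\infty$, and (U) gives uniqueness.

For existence, apply (E) to the sets $A_k=\{h<k\}$, $k=1,2,\dots$, obtaining maps $T_k$ and $\Phi_k$. Then $\Phi_k$ is a regular flow on $E_k\coloneqq\{T_k=\bar\tau\}$, with $M=e^L$. Fix $j$, and let $k>j+\|a\|_{L^1}$. For a.e.~$p\in A_j\setminus E_k$, the trajectory starts in $\{h<j\}$ and ends on $\{h=k\}$, so that
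\[
k-j-\|a\|_{L^1}\overset{\eqref{eq_h}}{\le}\int_0^{T_k(p)}f(\tau,\Phi_k(\tau,p))\,d\tau.
\]
Integrating in $p$ and using the push-forward bound in (E), we obtain
\begin{equation}\label{eq_exit}
\Leb(A_j\setminus E_k)\le\frac{e^L\|f\|_{L^1}}{k-j-\|a\|_{L^1}}\xrightarrow[k\to\infty]{}0.
\end{equation}
Thus the sets $E_k$ cover almost all of $\G$. By (U), the flows $\Phi_k$ on $E_k$ glue to a map $\Phi$ which satisfies (a) on $\G$. Finally, for every Borel set $S$ and every $\tau<\bar\tau$,
\[
\Leb\bigl(\{p\in A_j:\Phi(\tau,p)\in S\}\bigr)\le e^L\Leb(S)+\Leb(A_j\setminus E_k).
\]
Letting $k\to\infty$ by means of \eqref{eq_exit}, and then $j\to\infty$, we obtain (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{A}
L.~Ambrosio.
\newblock Transport equation and Cauchy problem for $BV$ vector fields.
\newblock {\em Invent. Math.}, 158(2):227--260, 2004.

\bibitem{ACF}
L.~Ambrosio, M.~Colombo, and A.~Figalli.
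\newblock Existence and uniqueness of maximal regular flows for non-smooth vector fields.
\newblock {\em Arch. Ration. Mech. Anal.}, 218(2):1043--1081, 2015.
\newblock Statements are numbered as in arXiv:1406.3701.

\bibitem{ASVV}
L.~Ambrosio, G.~Somma, S.~Verzellesi, and D.~Vittone.
\newblock Renormalization of contact vector fields with horizontal Sobolev regularity in Heisenberg groups.
\newblock Preprint, arXiv:2602.00804, 2026.

\bibitem{AT}
L.~Ambrosio and D.~Trevisan.
\newblock Well-posedness of Lagrangian flows and continuity equations in metric measure spaces.
\newblock {\em Anal. PDE}, 7(5):1179--1234, 2014.

\bibitem{BLU}
A.~Bonfiglioli, E.~Lanconelli, and F.~Uguzzoni.
\newblock {\em Stratified Lie groups and potential theory for their sub-Laplacians}.
\newblock Springer, Berlin, 2007.

\bibitem{CET}
P.~Constantin, W.~E, and E.~S. Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of Euler's equation.
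\newblock {\em Comm. Math. Phys.}, 165(1):207--209, 1994.

\bibitem{CDL}
G.~Crippa and C.~De~Lellis.
\newblock Estimates and regularity results for the DiPerna-Lions flow.
\newblock {\em J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions.
\newblock Ordinary differential equations, transport theory and Sobolev spaces.
\newblock {\em Invent. Math.}, 98(3):511--547, 1989.

\bibitem{FS}
G.~B. Folland and E.~M. Stein.
\newblock {\em Hardy spaces on homogeneous groups}.
\newblock Princeton University Press, Princeton, NJ, 1982.

\bibitem{L}
J.~Lelmi.
\newblock On the smoothness of $C^1$-contact maps in $C^\infty$-rigid Carnot groups.
\newblock Preprint, arXiv:2006.06772, 2020.

\bibitem{SVV}
G.~Somma, S.~Verzellesi, and D.~Vittone.
\newblock Transport and flow for horizontal Sobolev contact velocities in Carnot groups.
\newblock Preprint, arXiv:2609.08738, 2026.
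\end{thebibliography}
\end{document}
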